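# A short proof of the conditional de Finetti theorem for fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale and Fidaleo proved that a state on the CAR algebra is invariant under finite permutations if and only if its sites are conditionally independent and identically distributed over the tail algebra. We give a short proof whose only non-elementary ingredients are the density theorems of von Neumann and Kaplansky and the weak compactness of the unit ball. A commutator identity shows that the tail algebra is central. One cluster-point argument then gives both the conditional expectation and the independence. No faithfulness or separability is assumed.

## 1. The theorem

The CAR algebra is the unital C\*-algebra generated by elements $a_j$, $j\in\mathbb N=\{1,2,\dots\}$, with
$$a_i^*a_j+a_ja_i^*=\delta_{ij}1,\qquad a_ia_j+a_ja_i=0 .$$
It costs nothing to work in the following more general setting.

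Let $B$ be a unital $\mathbb Z_2$-graded C\*-algebra, and write $|b|\in\{0,1\}$ for the degree of a homogeneous element. Let $A$ be a C\*-algebra generated by the images of unital \*-homomorphisms $\iota_j:B\to A$, $j\in\mathbb N$, such that
$$\iota_i(b)\iota_j(c)=(-1)^{|b||c|}\iota_j(c)\iota_i(b)\qquad(i\ne j;\ b,c\text{ homogeneous}).\tag{1}$$
Assume that each finite permutation $g$ of $\mathbb N$ induces an automorphism $\alpha_g$ of $A$ with $\alpha_g\circ\iota_j=\iota_{g(j)}$. A state $\varphi$ on $A$ is *symmetric* if $\varphi\circ\alpha_g=\varphi$ for all such $g$.

The CAR algebra is the case $B=M_2(\mathbb C)$, with diagonal matrices even, off-diagonal matrices odd, and $\iota_j(e_{12})=a_j$. Infinite tensor powers correspond to the trivial grading.

Let $\varphi$ be any state on $A$, with GNS triple $(\pi,H,\Omega)$. Put
$$M=\pi(A)'',\qquad \omega(x)=\langle x\Omega,\Omega\rangle,\qquad \pi_j=\pi\circ\iota_j .$$
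For $I\subset\mathbb N$, let $M_I$ be the von Neumann algebra generated by the $\pi_j(B)$, $j\in I$, with $M_\emptyset=\mathbb C1$. Write $M_{>n}$ for $M_{\{n+1,n+2,\dots\}}$. The *tail algebra* is
$$T=\bigcap_n M_{>n}.$$
Let $N_I=M_I\vee T$ be the von Neumann algebra generated by $M_I$ and $T$. A *conditional expectation* is a linear projection of norm one onto a C\*-subalgebra.

**Theorem.** *The state $\varphi$ is symmetric if and only if there is a conditional expectation $E:M\to T$ with $\omega\circ E=\omega$ such that*

* **(i)** $E(XY)=E(X)E(Y)$ *for all disjoint finite sets $I,K\subset\mathbb N$ and all $X\in N_I$, $Y\in N_K$;*
* **(ii)** $E(\pi_i(b))=E(\pi_j(b))$ *for all $i,j\in\mathbb N$ and $b\in B$.*

For the CAR algebra this is exactly the main theorem of Crismale and Fidaleo [4, Theorem 5.4 with Definition 4.1]. The trivial grading gives their Remark 5.5, without its separability hypothesis. The existence of $E$ on all of $M$ is part of the assertion, and $\omega$ need not be faithful on $M$.

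## 2. Earlier proofs and what is new

**Proofs by ergodic decomposition.** The proof in [4] starts from the main results of [3], the fermionic counterpart of Størmer's theorem [12]. These say that the symmetric states form a Choquet simplex whose extreme points are factorial product states. The proof then uses:

* Størmer's conditional expectation for large groups of automorphisms [11];
* direct integrals of von Neumann algebras;
* Robinson's theorem that the tail algebra is central ([10]; [1, Theorem 2.6.5]).

Crismale, Rossi and Zurlo [5] extended the theorem to quasi-local algebras and graded tensor products. Their proof also uses the Choquet decomposition and these three tools. The equivalence of symmetry with spreadability on the CAR algebra was added in [2].

**Proofs by shifts.** Köstler [9] proved conditional independence for general exchangeable, and even spreadable, sequences. He assumes that $\omega$ is faithful on $M$, which already fails for the Fock vacuum.

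Without faithfulness, Dykema, Köstler and Williams [7, §5] construct a shift endomorphism of a weakly dense C\*-subalgebra of $M$ and prove that its powers converge weakly. They extend the limit to an auxiliary von Neumann algebra. This yields a normal expectation on $M$ when $\omega|_T$ has faithful GNS representation [7, Proposition 5.2.4]. Combined with Robinson's theorem, their work gives a second route to the theorem above.

Most recently, Del Vecchio and Rossi [6] proved a general de Finetti theorem without faithfulness. They work in the larger GNS representation of the bilateral extension of the process.

**The present proof.** What is new here is the proof, which differs from these routes in two ways.

1. Centrality of $T$, which [4] and [5] quote, is proved in a few lines from the identity $[w,e]=[[[w,e],e],e]$ for a projection $e$. We do not need to show that $\varphi$ is even, to implement the grading on $H$, or to split tail elements into even and odd parts.
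2. The existence of $E$ and the independence both follow from one identity, (3) below, for which any weak cluster point suffices. We use no decomposition theory, ergodic theorem, shift endomorphism, convergence proof, or auxiliary algebra or representation.

The idea behind (3), moving one block of variables to infinity, is classical (see [8, Chapter 1]). Its operator-algebraic forms appear in [12], [9] and [7]. No result of those works is used in the proof.

Throughout, "weak" refers to the weak operator topology, in which multiplication is separately continuous. Besides the GNS construction, we use these textbook facts.

* A unital \*-algebra of operators is weakly dense in its bicommutant (von Neumann). Its unit ball is weakly dense in the unit ball of the bicommutant (Kaplansky).
* A von Neumann algebra is the closed linear span of its projections, and its closed balls are weakly compact.

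## 3. Proof of the theorem

### Step 1. The tail algebra is central

This step holds for every state $\varphi$. A *word in $I$* is a finite product of operators $\pi_j(b)$ with $j\in I$ and $b$ homogeneous. It is even or odd according to the number of odd factors. The words in $I$ span a weakly dense \*-subalgebra of $M_I$.

By (1), two words in disjoint sets anticommute if both are odd, and commute otherwise. In particular, an even word commutes with $M_{>n}$ for large $n$, so it lies in the commutant $T'$.

Let $w$ be a word in $\{1,\dots,n\}$. If $v$ is a word in $\{n+1,n+2,\dots\}$, then $[w,v]=wv-vw$ is either zero or twice an even word. So $[w,v]\in T'$. By linearity and weak continuity, $[w,y]\in T'$ for all $y\in M_{>n}$.

For a projection $e\in T$ we therefore have $[[w,e],e]=0$. Since $e^2=e$,
$$[w,e]=[\,we+ew-2ewe,\ e\,]=[[[w,e],e],e]=0 .$$
Thus every projection of $T$ commutes with every word, and $T$ lies in the centre of $M$.

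It follows that
$$z\in T\ \text{ and }\ \omega(tz)=0\ \text{ for all }t\in T\quad\Longrightarrow\quad z=0.\tag{2}$$
Indeed, $t=z^*$ gives $z\Omega=0$. Then $zM\Omega=Mz\Omega=0$, and $M\Omega$ is dense in $H$.

### Step 2. Moving a block to infinity

In Steps 2–4, assume that $\varphi$ is symmetric. The formula $U_g\pi(a)\Omega=\pi(\alpha_g(a))\Omega$ defines a unitary, and $\beta_g=U_g(\cdot)U_g^*$ is a weakly continuous automorphism of $M$ with
$$\omega\circ\beta_g=\omega,\qquad \beta_g\circ\pi_j=\pi_{g(j)} .$$
If $g$ fixes $I$ pointwise, then $\beta_g$ fixes $M_I$ pointwise. Each $g$ fixes all large integers, so each $\beta_g$ fixes $T$ pointwise.

**Claim.** *Let $K$ be finite and $Y\in N_K$. There is $Y^\infty\in T$ with $\|Y^\infty\|\le\|Y\|$ such that*
$$\omega(XY)=\omega(XY^\infty)\qquad\text{for all finite }I\text{ disjoint from }K\text{ and all }X\in N_I.\tag{3}$$

For $n$ larger than all elements of $K$, let $g_n$ exchange $k$ with $k+n$ for each $k\in K$ and fix all other integers. Then
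$$Y_n:=\beta_{g_n}(Y)\in N_{K+n}\subset M_{>n},\qquad \|Y_n\|=\|Y\| .$$
Let $Y^\infty$ be a weak cluster point of $(Y_n)$. It has norm at most $\|Y\|$. It lies in every $M_{>m}$, hence in $T$.

Given $I$ and $X$ as in (3), the permutation $g_n$ fixes $I$ pointwise for all large $n$. For these $n$ we have $\beta_{g_n}(X)=X$, so $\omega(XY)=\omega(XY_n)$. Passing to the cluster point proves (3).

### Step 3. The conditional expectation

Let $x\in M$. By Kaplansky's theorem, $x$ is the weak limit of a net $(x_\lambda)$ in $\bigcup_{K\text{ finite}}M_K$ with $\|x_\lambda\|\le\|x\|$. By (3) with $I=\emptyset$, we have $\omega(tx_\lambda)=\omega(tx_\lambda^\infty)$ for all $t\in T$.

Let $E(x)\in T$ be a weak cluster point of the bounded net $(x_\lambda^\infty)$. Then $\|E(x)\|\le\|x\|$ and
$$\omega(tx)=\omega(tE(x))\qquad(t\in T).\tag{4}$$

By (2), $E(x)$ is the only element of $T$ satisfying (4). This uniqueness shows that $E$ is independent of all choices, is linear, and is the identity on $T$. So $E$ is a conditional expectation onto $T$, and $t=1$ in (4) gives $\omega\circ E=\omega$.

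For $s\in T$, replacing $t$ by $ts$ in (4) gives $E(sx)=sE(x)$. Since $s$ is central, this also reads $E(xs)=E(x)s$.

### Step 4. Independence and identical distribution

Let $I,K$ be disjoint finite sets, $X\in N_I$ and $Y\in N_K$. For every $t\in T$ we have $tX\in N_I$, so (3) gives $\omega(tXY)=\omega(tXY^\infty)$. By uniqueness in (4),
$$E(XY)=E(XY^\infty)=E(X)\,Y^\infty .$$
Taking $X=1$ shows that $Y^\infty=E(Y)$. This proves (i).

Since $\beta_g$ preserves $\omega$ and fixes $T$, we have $\omega(t\beta_g(x))=\omega(tx)$ for all $t\in T$. Hence $E\circ\beta_g=E$. Taking $g$ to be the transposition of $i$ and $j$ proves (ii).

### Step 5. The converse

Suppose that $E$ is an $\omega$-preserving conditional expectation satisfying (i) and (ii). For distinct $j_1,\dots,j_r$, repeated use of (i), followed by (ii), gives
$$\varphi\big(\iota_{j_1}(b_1)\cdots\iota_{j_r}(b_r)\big)=\omega\big(E(\pi_1(b_1))\cdots E(\pi_1(b_r))\big).\tag{5}$$
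The right side does not depend on $j_1,\dots,j_r$. So $\varphi\circ\alpha_g$ and $\varphi$ agree on such products. These products span a dense subspace of $A$, because (1) lets us collect homogeneous factors with the same index. Hence $\varphi$ is symmetric. ∎

**Remark.** The same proof works for any infinite index set $J$. Replace the algebras $M_{>n}$ by $M_{J\setminus F}$, with $F$ finite. Replace the sequence $(g_n)$ by a net $(g_F)_{F\supset K}$, where $g_F$ exchanges $K$ with a subset of $J\setminus F$ and fixes all other points.

## 4. By-products

The proof is complete. We now show that several structural facts on which the proof in [4] rests follow quickly from it. Let $\varphi$ be symmetric.

**(a) $E$ is normal and is the only $\omega$-preserving conditional expectation onto $T$.**

For $x,u,v\in M$, centrality and two uses of (4) give
$$\langle E(x)u\Omega,v\Omega\rangle=\omega(E(x)v^*u)=\omega(E(x)E(v^*u))=\omega(E(v^*u)x).$$
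So the contraction $E$ is weakly continuous on bounded sets, that is, normal. Every conditional expectation onto $T$ is positive and $T$-linear (Tomiyama's theorem). If it preserves $\omega$, it satisfies (4) and therefore equals $E$.

**(b) $T$ consists of the central elements of $M$ fixed by all $\beta_g$. For the CAR algebra, $T$ is the whole centre.**

One inclusion was shown in Steps 1 and 2. Conversely, let $z$ be central and fixed by all $\beta_g$, and let $Y\in M_K$ with $K$ finite. In the notation of Step 2, $\omega(zY)=\omega(zY_n)$ for all $n$. Hence
$$\omega(zY)=\omega(zE(Y))=\omega(E(z)E(Y))=\omega(E(z)Y).$$
The vectors $Y\Omega$ are dense, so the central element $(z-E(z))^*$ annihilates $\Omega$. It is therefore zero, and $z\in T$.

In the CAR algebra, the transposition of $i$ and $j$ is implemented by the self-adjoint unitary $1-(a_i-a_j)^*(a_i-a_j)$. Indeed, this element anticommutes with $a_i-a_j$ and commutes with $a_i+a_j$ and with all other $a_k$. So each $\beta_g$ is inner and fixes the centre pointwise.

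**(c) A symmetric state on the CAR algebra is a unique mixture of infinite products of a single even state.**

Put $z=E(\pi(a_1))$. Applying $E\circ\pi$ to $a_1^*a_2+a_2a_1^*=0$ and using (i) and (ii) gives $z^*z+zz^*=0$. So $z=0$.

Put $\rho=E(\pi(a_1^*a_1))$. Then $0\le\rho\le1$ and
$$E(\pi_1(b))=b_{11}(1-\rho)+b_{22}\,\rho\qquad(b\in M_2(\mathbb C)).$$
The even states of $M_2(\mathbb C)$ are $\psi_p(b)=(1-p)b_{11}+p\,b_{22}$, $p\in[0,1]$. If $\mu$ is the spectral distribution of $\rho$ in the state $\omega$, then (5) becomes
$$\varphi\big(\iota_{j_1}(b_1)\cdots\iota_{j_r}(b_r)\big)=\int_0^1\psi_p(b_1)\cdots\psi_p(b_r)\,d\mu(p)$$
for distinct $j_1,\dots,j_r$. The measure is unique, since its $r$-th moment must be $\varphi(a_1^*a_1\cdots a_r^*a_r)$. This is the representation theorem of [3], from which the proof in [4] starts.
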